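\documentclass[10pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\bfk}{\mathbf{k}}

\numberwithin{equation}{section}

\begin{document}

\title[A Recursive Splitting of Sub Hopf Algebras]{A Recursive Splitting of Sub Hopf Algebras Generated by Lie Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short and self-contained proof of the theorem of Li, Lei and Wu that certain sub Hopf algebras generated by Lie powers are natural coalgebra summands of the tensor algebra in characteristic $p$. The retraction is defined by a single recursion on tensor length, and it is linear over the subalgebra. As a consequence, we recover the free generators that underlie their decompositions of Lie powers.
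\end{abstract}

\maketitle

\section{Introduction}

Natural coalgebra decompositions of tensor algebras are studied largely for the sake of loop spaces. By work begun by Selick and Wu~\cite{SW} and continued in~\cite{STW}, each of them yields a natural product decomposition of the loops on a $p$-local simply connected co-$H$-space. The homology of the geometric factors is described by the algebraic factors, so one wants algebraic factors that can be written down.

Let $V$ be a module over a field $\bfk$ of characteristic $p>0$. Let $T(V)$ be the tensor Hopf algebra in which $V$ is primitive, and let $L_n(V)$ be the part of tensor length $n$ of the free Lie algebra $L(V)\subseteq T(V)$. Selick and Wu constructed a natural coalgebra summand $B^{\max}(V)$ of $T(V)$ and proved that it contains every primitive whose tensor length is not a power of $p$. Their construction does not give explicit generators. Li, Lei and Wu~\cite{LLW} then found a family of summands with explicit generators, whose geometric realizations are discussed in~\cite{GTW}. The purpose of this article is to give an elementary proof of their theorem, in the following form.

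\begin{thm}\label{theorem1.1}
Let $\bfk$ be any field of characteristic $p>0$ and let $S$ be a set of positive integers such that
\begin{equation}\label{equation1.1}
pn\in S\ \Longrightarrow\ n\in S.
\end{equation}
Let $B(V)$ be the sub Hopf algebra of $T(V)$ generated by $L_n(V)$ for $n\in S$. Then there is a natural coalgebra retraction $r\colon T(V)\to B(V)$, which is also a map of left $B(V)$-modules. Moreover there is a natural subcoalgebra $A(V)$ of $T(V)$ for which the multiplication
$$
B(V)\otimes A(V)\longrightarrow T(V)
$$
is an isomorphism of coalgebras.
\end{thm}

Given integers $m_i>1$ prime to $p$, the set $S=\{m_ip^j\mid i\in I,\ j\geq0\}$ satisfies~(\ref{equation1.1}). This case is~\cite[Theorem 1.1]{LLW}, and it includes the set of all positive integers that are not powers of $p$. The sets $\{m_ip^j\mid i\in I,\ 0\leq j<f(i)\}$ also satisfy~(\ref{equation1.1}), which gives the stronger statement~\cite[Theorem 5.3]{LLW}.

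The proof in~\cite{LLW}, the only earlier one known to us, has three main ingredients. The first is a theory of projective summands of the tensor power functors, based on modules over the symmetric groups. The second is a block decomposition of $T(V)$, obtained from iterated colimits of coalgebra maps. The third is a criterion for a sub Hopf algebra to split, which rests on structure theorems in~\cite{SW}. None of these is needed here. We use only the formal properties of the convolution product and the Poincar\'e-Birkhoff-Witt Theorem.

The retraction is the solution of the recursion
$$
r(1)=1,\qquad r(wx)=\sum r(w')\,u(w''x)\qquad (w\in T(V),\ x\in V),
$$
where $u$ is a linear map into the primitives of $B(V)$. Every such $u$ gives a coalgebra map. If $r$ fixes a primitive $z$, and $u$ vanishes on the products $zw$ with $w$ of positive length, then $r$ commutes with left multiplication by $z$. So products take care of themselves, and it remains only to make $r$ fix the generators. This is done by choosing $u$ in each tensor length $n\in S$, and $u$ is zero in all other lengths.

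Several ideas are borrowed. From~\cite{LLW} we take the operator $\lambda_\zeta\ast\chi$ of section~\ref{section3}, and the plan of adjoining the Lie powers in increasing order while combining roots of unity with the retraction from the previous stage. The other operator in section~\ref{section3} imitates Cartier's Frobenius operator on curves in a formal group~\cite{Hazewinkel}. The maps given by the recursion are relatives of the James-Hopf maps~\cite{James}, whose use for building natural coalgebra maps goes back to~\cite{SW}; see also~\cite{PW}. Recursions of this shape occur as half-shuffle equations for cumulants in~\cite{EP}, and our way of using one is modelled on Reidemeister-Schreier rewriting in free groups~\cite{MKS}.

The article is organized as follows. In section~\ref{section2}, we study the recursion. In section~\ref{section3}, we construct the linear maps to be fed into it. Theorem~\ref{theorem1.1} is proved in section~\ref{section4}. Section~\ref{section5}, which is not needed for the proof, gives an application to Lie powers.

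\section{Coalgebra Maps on Tensor Algebras}\label{section2}

\subsection{Tensor Algebras}\label{subsection2.1}
We drop $V$ from the notation and write $T=\bigoplus_{n\geq0}T_n$ with $T_n=V^{\otimes n}$, and $IT=\bigoplus_{n>0}T_n$. The counit is $\epsilon$, the conjugation (antipode) is $\chi$, and the comultiplication is written $\psi(w)=\sum w'\otimes w''$. Let $P=\bigoplus_{n>0}P_n$ be the module of primitives. Maps between these modules are understood to be linear, natural in $V$, and to preserve tensor length. In particular, a coalgebra map $T\to T$ fixes $1$ and sends $P_n$ into $P_n$.

Recall two classical facts; see~\cite{MM}.
\begin{enumerate}
\item[1)] If $\{z_i\}$ is a homogeneous basis of $L$, then the powers $z_i^{p^j}$ with $j\geq0$ form a basis of $P$. Indeed the Poincar\'e-Birkhoff-Witt basis identifies the coalgebra $T$ with the polynomial coalgebra on the $z_i$, and these powers span the primitives of the latter. In particular,
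\begin{equation}\label{equation2.1}
P_n\subseteq B\quad\textrm{ for } n\in S
\end{equation}
in the situation of Theorem~\ref{theorem1.1}, by condition~(\ref{equation1.1}).
\item[2)] The convolution product $(f\ast g)(w)=\sum f(w')g(w'')$ is associative with unit $\epsilon$. Since $T$ is cocommutative, $\chi$ is a coalgebra map, and if $f$ and $g$ are coalgebra maps then so is $f\ast g$. In this case $\chi f$ is the convolution inverse of $f$, and
\begin{equation}\label{equation2.2}
(f\ast g)(y)=f(y)+g(y)\quad\textrm{ for } y\in P.
\end{equation}
The map $\chi$ reverses products and is $-\id$ on $P$.
\end{enumerate}

\subsection{The Recursion}\label{subsection2.2}
Let $u\colon IT\to P$ be a linear map, with components $u_n\colon T_n\to P_n$. Since $T_n=T_{n-1}\otimes V$, the formulas
\begin{equation}\label{equation2.3}
r(1)=1,\qquad r(wx)=\sum r(w')\,u(w''x)\qquad (w\in T,\ x\in V)
\end{equation}
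define a linear map $r\colon T\to T$ by induction on tensor length. Put
$$
h=(\chi r)\ast\id\colon T\longrightarrow T.
$$
We call $r$ and $h$ the \textit{maps associated to $u$}. The image of $r$ lies in the subalgebra generated by the image of $u$. By separating the term of~(\ref{equation2.3}) in which $w'$ has length zero, we get
\begin{equation}\label{equation2.4}
r|_{T_n}=u_n+(\textrm{a map depending only on } u_1,\ldots,u_{n-1}).
\end{equation}

\begin{lem}\label{lemma2.1}
The maps $r$ and $h$ are coalgebra maps, and $h(y)=y-r(y)$ for $y\in P$.
\end{lem}
\begin{proof}
Clearly $\epsilon r=\epsilon$. We prove $\psi r=(r\otimes r)\psi$ by induction on tensor length, the case of length zero being trivial. Since $u$ takes primitive values,
\begin{align*}
\psi r(wx)
&=\sum\bigl(r(w')\otimes r(w'')\bigr)\bigl(u(w'''x)\otimes1+1\otimes u(w'''x)\bigr)\\
&=\sum r(w')u(w''x)\otimes r(w''')+\sum r(w')\otimes r(w'')u(w'''x)\\
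&=\sum r(w'x)\otimes r(w'')+\sum r(w')\otimes r(w''x)\\
&=(r\otimes r)\psi(wx),
\end{align*}
where the second equality uses cocommutativity and the third uses~(\ref{equation2.3}). The assertions on $h$ follow from fact~2).
\end{proof}

\begin{lem}\label{lemma2.2}
Let $z\in P_d$ satisfy $r(z)=z$ and $u(z\cdot IT)=0$. Then
$$
r(zw)=z\,r(w)\quad\textrm{ and }\quad h(zw)=0\quad\textrm{ for all } w\in T.
$$
\end{lem}
\begin{proof}
We have $\psi(zw)=\sum zw'\otimes w''+\sum w'\otimes zw''$. The first identity holds for $w=1$, and by induction on tensor length
$$
r(zwx)=\sum r(zw')\,u(w''x)+\sum r(w')\,u(zw''x)=z\sum r(w')\,u(w''x)=z\,r(wx)
$$
for $x\in V$. Consequently $\chi r(zw)=-\chi r(w)\,z$ for all $w$, and so
\[
h(zw)=\sum\chi r(zw')\,w''+\sum\chi r(w')\,zw''=0.\qedhere
\]
\end{proof}

\section{Projections onto the Primitives}\label{section3}

The following proposition supplies the components of $u$.

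\begin{prop}\label{proposition3.1}
Let $n\geq1$ and let $h\colon T\to T$ be a natural coalgebra map such that $h(P_d)=0$ whenever $n=dp^j$ with $j\geq1$. Then there is a natural linear map $v\colon T_n\to P_n$ that is the identity on
$$
Y=\{y\in P_n\mid h(y)=y\}.
$$
\end{prop}
\begin{proof}
Let $K$ be an algebraic closure of $\bfk$. Then $K\otimes T$ is a cocommutative Hopf algebra over $K$ with primitives $K\otimes P$, and $h$ extends to it $K$-linearly. For $\zeta\in K$, let $\lambda_\zeta$ be the coalgebra map that multiplies $K\otimes T_j$ by $\zeta^j$.

For each $1\leq d<n$, we choose a natural coalgebra self-map $f_d$ of $K\otimes T$ that vanishes on $K\otimes P_d$ and multiplies $K\otimes Y$ by a nonzero scalar independent of $V$. Write $d=ap^s$ and $n=bp^t$ with $a$ and $b$ prime to $p$.
\begin{enumerate}
\item[1)] If $a=b$, then $s<t$, and we take $f_d=h$.
\item[2)] If $a>b$, then $a$ divides $d$ but not $n$. Take $f_d=\lambda_\zeta\ast\chi$, with $\zeta$ a primitive $a$th root of unity. By~(\ref{equation2.2}), it multiplies $K\otimes P_j$ by $\zeta^j-1$, which is zero for $j=d$ and nonzero for $j=n$.
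\item[3)] If $a<b$, then $b$ divides $n$ but not $d$. Take $f_d=\lambda_\zeta\ast\lambda_{\zeta^2}\ast\cdots\ast\lambda_{\zeta^b}$, with $\zeta$ a primitive $b$th root of unity. By~(\ref{equation2.2}), it multiplies $K\otimes P_j$ by $\sum_{i=1}^b\zeta^{ij}$, which is zero for $j=d$ and equals $b\neq0$ for $j=n$.
\end{enumerate}

Let $F_1=\id$ and $F_{d+1}=f_d\circ F_d$ for $1\leq d<n$. Suppose that $F_d$ vanishes in tensor lengths $1,\ldots,d-1$, as is trivially true for $d=1$. Then for $w$ of length $d$,
$$
\psi F_d(w)=\sum F_d(w')\otimes F_d(w'')=F_d(w)\otimes1+1\otimes F_d(w).
$$
Thus $F_d(w)\in K\otimes P_d$. If $d<n$, it follows that $F_{d+1}$ vanishes in lengths $1,\ldots,d$. By induction, $F_n$ sends $K\otimes T_n$ into $K\otimes P_n$. It also multiplies $K\otimes Y$ by a nonzero scalar $c\in K$ independent of $V$. Choose a $\bfk$-linear map $\tau\colon K\to\bfk$ with $\tau(c)=1$. Then
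$$
v(w)=(\tau\otimes\id)\bigl(F_n(1\otimes w)\bigr)
$$
has the required properties.
\end{proof}

\section{Proof of Theorem~\ref{theorem1.1}}\label{section4}

\begin{proof}[Proof of Theorem~\ref{theorem1.1}]
We construct natural linear maps $u_n\colon T_n\to P_n$, with $u_n=0$ for $n\notin S$, such that the following conditions hold for every $n\in S$:
\begin{enumerate}
\item[1)] $u_n(P_d\cdot T_{n-d})=0$ for all $d\in S$ with $d<n$.
\item[2)] The map $r$ associated to $u=(u_1,u_2,\ldots)$ is the identity on $P_n$.
\end{enumerate}
By~(\ref{equation2.4}), these conditions involve only $u_1,\ldots,u_n$, so we may proceed by induction.

Let $n\in S$ and suppose that $u_1,\ldots,u_{n-1}$ have been constructed. Let $\bar r$ and $\bar h$ be the maps associated to $\bar u=(u_1,\ldots,u_{n-1},0,0,\ldots)$, and consider the right ideal
$$
\bar J=\sum_{d\in S,\ d<n}P_d\cdot T.
$$
By the inductive hypothesis, Lemma~\ref{lemma2.2} applies to $\bar u$ and every $z\in P_d$ with $d\in S$ and $d<n$. Hence
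\begin{equation}\label{equation4.1}
\bar h(\bar J)=0.
\end{equation}
If $n=dp^j$ with $j\geq1$, then $d\in S$ by~(\ref{equation1.1}), and so $\bar h(P_d)=0$. Let $v\colon T_n\to P_n$ be the map that Proposition~\ref{proposition3.1} gives for $\bar h$, and define
$$
u_n=v\circ\bar h|_{T_n}.
$$
Condition 1) follows from~(\ref{equation4.1}). To check condition 2), let $y\in P_n$. The element $\bar r(y)$ has positive length and lies in the subalgebra generated by the image of $\bar u$, so it lies in $\bar J$. By Lemma~\ref{lemma2.1} and~(\ref{equation4.1}),
\begin{equation}\label{equation4.2}
\bar h(\bar h(y))=\bar h(y-\bar r(y))=\bar h(y).
\end{equation}
Thus $v$ fixes the primitive $\bar h(y)$, and~(\ref{equation2.4}) gives
$$
r(y)=\bar r(y)+u_n(y)=\bar r(y)+\bar h(y)=y.
$$
This completes the construction.

Now let $r$ and $h$ be the coalgebra maps associated to $u$. By~(\ref{equation2.1}), the image of $r$ lies in $B$. Lemma~\ref{lemma2.2} applies to every $z\in P_d$ with $d\in S$, and these elements generate the algebra $B$. Therefore
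\begin{equation}\label{equation4.3}
r(bw)=b\,r(w)\quad\textrm{ and }\quad h(bw)=\epsilon(b)h(w)\quad\textrm{ for } b\in B,\ w\in T.
\end{equation}
Taking $w=1$, we see that $r$ is a natural coalgebra retraction onto $B$, and it is $B$-linear.

Finally let $A=h(T)$, a natural subcoalgebra of $T$. For $a=h(w)=\sum\chi r(w')\,w''$, the factors $\chi r(w')$ lie in $B$, so~(\ref{equation4.3}) gives
$$
r(a)=\sum\chi r(w')\,r(w'')=\epsilon(w)=\epsilon(a),\qquad h(a)=h(w)=a.
$$
Let $\Phi=(r\otimes h)\psi\colon T\to B\otimes A$. The composite of $\Phi$ with the multiplication is $r\ast h=r\ast\chi r\ast\id=\id$. In the other direction,
$$
\Phi(ba)=\sum b'\,r(a')\otimes\epsilon(b'')\,h(a'')=b\otimes a
$$
for $b\in B$ and $a\in A$. So the multiplication $B\otimes A\to T$, which is a coalgebra map, is an isomorphism.
\end{proof}

\noindent\textbf{Note.} Condition~(\ref{equation1.1}) cannot simply be dropped. A natural linear map $T_2\to L_2$ has the form $x_1x_2\mapsto c[x_1,x_2]$, so it vanishes on $L_2$ when $p=2$. Hence there is no natural retraction for $p=2$ and $S=\{2\}$.

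\section{Applications to Lie Powers}\label{section5}

The same construction also produces free generators for $B$.

\begin{cor}\label{corollary5.1}
Let $S$ and $B$ be as in Theorem~\ref{theorem1.1}. For each $n\in S$ there is a subfunctor $D_n$ of $L_n$, which is a natural summand of $T_n$, such that $D=\bigoplus_{n\in S}D_n$ freely generates the algebra $B$ and
$$
L_n=L(D)\cap T_n\quad\textrm{ for } n\in S.
$$
\end{cor}
\begin{proof}
For $n\in S$, let $\bar r$, $\bar h$, $\bar J$ and $v$ be as in the construction of $u_n$, and put $D_n=\bar h(P_n)$. Put $D_n=0$ for $n\notin S$. By~(\ref{equation4.2}), both $\bar h$ and $v$ are the identity on $D_n$. So $e=\bar hv\colon T_n\to D_n$ is a natural retraction, and $D_n\cap\bar J=0$ by~(\ref{equation4.1}).

Suppose that $V$ has basis $x_1,\ldots,x_n$. By naturality, the primitive $e(x_1\cdots x_n)$ vanishes when any $x_i$ is sent to zero, so it is multilinear. Apply fact 1) of subsection~\ref{subsection2.1} to a basis of $L$ that is homogeneous in each $x_i$. No power $z^{p^j}$ with $j\geq1$ of a basis element is multilinear, and so $e(x_1\cdots x_n)\in L_n$. By naturality again, $D_n\subseteq L_n$ for every $V$.

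Each $y\in P_n$ with $n\in S$ equals $\bar h(y)+\bar r(y)$, where $\bar r(y)$ lies in the subalgebra generated by the $P_d$ with $d\in S$ and $d<n$. By induction, $D$ generates $B$. Next, the multiplication $D\otimes T\to T$ is injective, by induction on the total tensor length $n$. Indeed
$$
(D\otimes T)_n=D_n\oplus\bigl((D\otimes T)_{n-1}\otimes V\bigr),
$$
the map is injective on each summand, and for $n\in S$ it sends the second summand into $\bar J$, which meets $D_n$ trivially. Since $T(D)=\bfk\oplus(D\otimes T(D))$, another induction shows that $T(D)\to T$ is injective. Thus $B=T(D)$ is the enveloping algebra of the sub Lie algebra $L(D)$ of $L$. The Poincar\'e-Birkhoff-Witt Theorem gives $B\cap L=L(D)$, and the last assertion follows because $L_n\subseteq B$ for $n\in S$.
\end{proof}

\noindent\textbf{Note.} The identity $B\cap L=L(D)$ is formula (6.5) of~\cite{LLW}. From it, Li, Lei and Wu derive their decompositions of Lie powers~\cite[Theorem 6.1]{LLW} by means of the Hilton-Milnor Theorem. Earlier decompositions of this kind are due to Selick and Wu~\cite{SW} and to Bryant and Schocker~\cite{BS}.

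\end{document}
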